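\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,physics,hyperref}
\newcommand{\CZ}{\mathrm{CZ}}

\begin{document}
\title{Optimal qudit CZ gates from parametric partial swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parametric coupling gives selective partial swaps between the levels of two transmons, and a numerical search has shown that two such swaps make a qutrit CZ gate. We solve the corresponding problem in every dimension $d$. The minimum number of partial swaps in a CZ gate is exactly $\lceil d(d-1)/4\rceil$, where one spare level is used if $d\equiv2\pmod4$. With simultaneous tones, two pulses suffice for every $d$. Flux pulses and virtual phase gates alone suffice if and only if $d$ is odd. For qutrits this gives a single two-tone pulse, which is the fastest flux-only gate at fixed drive power. Finally, for capacitive coupling of strength $g$ and fast local control, the minimum gate time is $\Theta(\log d/gd)$. This disproves a recent conjecture that it is independent of $d$. All results are derived analytically for effective Hamiltonians.
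\end{abstract}
\maketitle

\section{Introduction}
Qudits enlarge the state space of a processor without adding physical components, and they have applications in error correction, gate compilation and simulation~\cite{Wang,Review}. Together with single-qudit control, the gate
\begin{equation}
\CZ=\sum_{j,k=0}^{d-1}\omega^{jk}\ketbra{jk}{jk},\qquad \omega=e^{2\pi i/d},
\end{equation}
is universal. Native interactions often address only a few levels at a time, so the cost of this gate depends strongly on how it is compiled.

Transmon qutrits have been entangled through cross-Kerr interactions~\cite{Goss,Luo} and parametric sidebands~\cite{Roy,Chen}. Subramanian and Lupascu~\cite{SL} found by numerical optimization that two different partial swaps and three layers of local gates give a qutrit CZ gate. They suggested an extension to larger $d$ but gave no circuit. For general $d$, the direct decomposition uses $(d-1)^2$ single-state phase gates, and a recent scheme for neutral atoms uses $d(d-1)/2$ entangling pulses~\cite{Burshtein}. Basyildiz, Gong and Ashhab~\cite{BGA} studied the gate time for capacitively coupled transmons and conjectured that its minimum does not depend on $d$. Here we find the optimal number of swaps for all $d$, give parallel constructions in closed form, and determine how the minimum time scales.

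The paper has three parts. Section~\ref{sec:model} introduces the effective Hamiltonian and its elementary gates. Section~\ref{sec:comp} compiles the CZ gate from them. Section~\ref{sec:time} treats the duration of the gate. Longer derivations are in the appendices.

\section{Swap-type gates between parametrically coupled qudits}\label{sec:model}

\subsection{Effective Hamiltonian}
We consider the circuit of Ref.~\cite{SL}, in which fixed-frequency transmons Q1 and Q2 share a flux-tunable coupler. A transition $e=(j,k)$, with $0\le j,k\le d-2$, connects the states
\begin{equation}
\ket{e_+}=\ket{j+1,k},\qquad \ket{e_-}=\ket{j,k+1}.
\end{equation}
A flux tone near its frequency couples these two states. To first order in the modulation the tones add, so that, with $\hbar=1$,
\begin{equation}\label{eq:H}
H(t)=\sum_e\Omega_e(t)\ketbra{e_+}{e_-}+\mathrm{h.c.}
\end{equation}
We write $\Omega_e=m_eu_e$, where $u_e$ is the complex amplitude of the tone and $m_e$ is the relative matrix element. For weakly anharmonic transmons $m_{jk}\approx\sqrt{(j+1)(k+1)}$.

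Equation~\eqref{eq:H} is the multi-tone form of the equivalent Hamiltonian of Ref.~\cite{SL}. It assumes that the transitions are spectrally resolved. It is written in a frame that absorbs all diagonal terms, including cross-Kerr shifts, which a device must cancel or compensate. We take it as our model, except in Sec.~\ref{sec:qsl}. A local gate is a unitary $A\otimes B$ and is assumed ideal.

\subsection{Resonant and detuned gates}
A resonant tone produces the partial swap
\begin{equation}\label{eq:S}
S_e(\theta)=\exp[-i\theta(\ketbra{e_+}{e_-}+\ketbra{e_-}{e_+})].
\end{equation}
Population is fully transferred at $\theta=\pi/2$. At $\theta=\pi$ both states change sign.

For a detuned tone $\Omega_e(t)=\Omega e^{i\Delta t}$, the evolution on $\ket{e_\pm}$ is $e^{i\Delta t\sigma^z/2}e^{-i(\Omega\sigma^x+\Delta\sigma^z/2)t}$. For $0\le\varphi\le2\pi$, choose
\begin{equation}\label{eq:det}
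\Delta T=2(\varphi-\pi),\qquad (\Omega T)^2=\Lambda(\varphi)\equiv\varphi(2\pi-\varphi).
\end{equation}
The second factor then equals $-1$ at time $T$. The result is the familiar cyclic phase gate~\cite{AA}, which we denote by $P_e(\varphi)$. It multiplies $\ket{e_\pm}$ by $e^{\pm i\varphi}$. We extend $\Lambda$ periodically, which makes it an even function.

\section{Compilation of qudit CZ gates}\label{sec:comp}

\subsection{Minimum number of partial swaps}\label{sec:count}
Consider exact circuits for CZ made of partial swaps and arbitrary local gates, where levels above $d-1$ may be used temporarily. We show that for every $d\ge2$ the minimum number of swaps is
\begin{equation}\label{eq:count}
n_{\min}=\left\lceil\frac{d(d-1)}4\right\rceil .
\end{equation}
One calibrated transition is enough to reach this number. No level above $d-1$ is needed unless $d\equiv2\pmod4$, in which case one spare level of Q2 is used for one swap.

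We begin with the lower bound. Let $X\ket j=\ket{j+1\bmod d}$, $Z\ket j=\omega^j\ket j$ and $U=X\otimes I$, so that $\CZ\,U\,\CZ^\dagger=X\otimes Z$. For any local gate $L=A\otimes B$, the operator $W=L^\dagger\CZ$ obeys
\begin{equation}\label{eq:comm}
WUW^\dagger U^\dagger=(A^\dagger XAX^\dagger)\otimes(B^\dagger ZB).
\end{equation}
The eigenvalues of the right side are $\mu_i\omega^k$, where the $\mu_i$ are the $d$ eigenvalues of the first factor. For each $i$, at most one $k$ gives the eigenvalue $1$. The left side of the identity
\begin{equation}\label{eq:comm2}
I-WUW^\dagger U^\dagger=[U,W-I]\,W^\dagger U^\dagger
\end{equation}
therefore has rank at least $d(d-1)$. The right side has rank at most twice that of $W-I$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rank}(\CZ-L)\ge\frac{d(d-1)}2\quad\text{for every local }L.
\end{equation}
Deleting one swap from a circuit changes its unitary by an operator of rank at most two. Deleting all $n$ swaps leaves a local gate, so $2n\ge d(d-1)/2$. Appendix~\ref{ap:lower} gives the details and shows that extra levels do not weaken this bound.

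To reach the bound, let $\Pi\ket k=\ket{-k\bmod d}$ and $R=(I\otimes\Pi)\CZ$. This gate is an involution, as is the related controlled gate of Ref.~\cite{GC}. Its $-1$ eigenspace has an orthonormal basis of product states $\ket j\ket{v_{jk}}$, with
\begin{equation}\label{eq:v}
\ket{v_{jk}}=\frac{\ket k-\omega^{jk}\ket{d-k}}{\sqrt2},\qquad 1\le k<\frac d2 .
\end{equation}
For even $d$ the basis also contains $\ket j\ket{v_{j,d/2}}=\ket j\ket{d/2}$ for each odd $j$. In both cases there are $d(d-1)/2$ states, and $R$ is the product of their sign flips.

Two of these states with $j\ne j'$ and $k\ne k'$ are orthogonal on each qudit separately. A local gate maps them to $\ket{10}$ and $\ket{01}$, so a single $S_{00}(\pi)$ flips both signs. Appendix~\ref{ap:pair} pairs up the states and treats an odd remainder. This proves Eq.~\eqref{eq:count} for $d\neq3$, and the case $d=3$ follows from Eq.~\eqref{eq:echo} below.

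The same arguments show that the minimum number of single-state phase gates, which change the rank by one, is exactly $d(d-1)/2$. Table~\ref{tab:count} lists the counts.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$d$ & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
Single-state phases, direct & 4 & 9 & 16 & 25 & 36 & 49\\
Single-state phases, minimum & 3 & 6 & 10 & 15 & 21 & 28\\
Partial swaps, minimum & 2 & 3 & 5 & 8 & 11 & 14\\ \hline
\end{tabular}
\caption{Entangling gates per CZ gate. The eight swaps for $d=6$ use one spare level.}
\label{tab:count}
\end{table}

The swap angles are also constrained. Without extra levels, every circuit obeys (Appendix~\ref{ap:lower})
\begin{equation}\label{eq:area}
\sum_{i=1}^n\left|\sin\frac{\theta_i}2\right|\ge\frac d4\cot\frac\pi{2d}.
\end{equation}
This settles a point of convention. Reference~\cite{SL} quotes angles $\pm2\pi/3$ and places the full swap at $\pi$. Read literally, its angles would be $\pm\pi/3$ in Eq.~\eqref{eq:S}, which violates Eq.~\eqref{eq:area} for $d=3$. In comparisons we therefore take them to be $\pm2\pi/3$ in our convention.

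\subsection{Two multi-tone pulses}
Transitions with no state in common can be driven together. Group the levels into pairs $(2p,2p+1)$, with $0\le p<\lfloor d/2\rfloor$. Let $\sigma_p^{x}$ and $\sigma_p^{y}$ be the Pauli operators of pair $p$, extended by zero. The transitions $(2p,2q)$ are mutually disjoint and have generators $(\sigma^x_p\otimes\sigma^x_q+\sigma^y_p\otimes\sigma^y_q)/2$. One resonant pulse therefore gives
\begin{equation}
E=\prod_{p,q}S_{(2p,2q)}(\theta_{pq}).
\end{equation}
We set $\ell_p=(d-1)/2-p$ and choose
\begin{equation}
\theta_{pq}\equiv-\frac{2\pi}d\ell_p\ell_q\pmod{2\pi},\qquad|\theta_{pq}|\le\pi .
\end{equation}

Let $F$ exchange the two levels of every pair. Conjugation by $F\otimes I$ reverses the $\sigma^y\sigma^y$ terms and preserves the $\sigma^x\sigma^x$ terms, and all these terms commute. As in the standard echo for qubits~\cite{Imamoglu}, we obtain
\begin{equation}
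(F\otimes I)E(F\otimes I)E=\exp\Big(-i\sum_{p,q}\theta_{pq}\,\sigma_p^x\otimes\sigma_q^x\Big).
\end{equation}
Define the unitary $V$ by
\begin{equation}
\begin{aligned}
V\ket{d-1-p}&=(\ket{2p}+\ket{2p+1})/\sqrt2,\\
V\ket{p}&=(\ket{2p}-\ket{2p+1})/\sqrt2,
\end{aligned}
\end{equation}
with $V\ket{(d-1)/2}=\ket{d-1}$ for odd $d$. Then $\sum_p\ell_p\sigma^x_p=VJV^\dagger$, where $J\ket j=[j-(d-1)/2]\ket j$. The echo is thus $\exp(2\pi iJ\otimes J/d)$ in a rotated basis. With $D\ket j=e^{i\pi(d-1)j/d}\ket j$, we have, up to a global phase,
\begin{equation}\label{eq:echo}
\CZ=(DV^\dagger F\otimes DV^\dagger)\,E\,(F\otimes I)\,E\,(V\otimes V).
\end{equation}

Two identical pulses thus suffice in every dimension, at the price of at most $\lfloor d/2\rfloor^2$ resolved tones. If each coupling is limited to $|\Omega_e|\le\Omega_{\max}$, they take a total time of at most $2\pi/\Omega_{\max}$. This is optimal up to a constant factor, since every protocol based on Eq.~\eqref{eq:H} needs at least $\arccos(d^{-1/2})/2\Omega_{\max}$ (Appendix~\ref{ap:lower}).

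For qutrits $E=S_{00}(-2\pi/3)$. Equation~\eqref{eq:echo} is then a closed-form circuit with one tone, whereas Ref.~\cite{SL} uses two. The underlying form of the qutrit CZ gate, a two-level Ising interaction, has been used with trapped ions~\cite{Tirler}.

\subsection{Flux pulses alone}
The circuits above need microwave rotations. We now allow only Eq.~\eqref{eq:H}, acting on the $d^2$ computational states, and diagonal local gates, which can be applied virtually.

The Hamiltonian conserves $N=j+k$ and is traceless in each sector of fixed $N$. The evolution therefore has unit determinant in every sector, a constraint of the type studied in Ref.~\cite{Marvian}. Appendix~\ref{ap:sector} shows that CZ meets this constraint, up to local phases, if and only if $d$ is odd. For odd $d$ it also constructs the gate from two consecutive flux pulses of total duration at most $2\pi/\Omega_{\max}$.

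For qutrits one pulse is enough:
\begin{equation}\label{eq:single}
P_{10}(4\pi/3)\,P_{11}(2\pi/3)=[\operatorname{diag}(1,1,\omega^2)\otimes I]\,\CZ .
\end{equation}
Both sides multiply $\ket{11}$ and $\ket{21}$ by $\omega$, multiply $\ket{20}$ and $\ket{12}$ by $\omega^2$, and fix the other five basis states. The transitions $\ket{11}\leftrightarrow\ket{20}$ and $\ket{12}\leftrightarrow\ket{21}$ are disjoint, so the two factors can run simultaneously. By Eq.~\eqref{eq:det}, the tones have
\begin{equation}\label{eq:pulse}
\Omega_{10}T=\Omega_{11}T=\frac{2\sqrt2\,\pi}3,\quad
\Delta_{10}T=-\Delta_{11}T=\frac{2\pi}3 ,
\end{equation}
where $\Omega_e$ now denotes the modulus of the coupling. One virtual phase on level $\ket2$ of Q1 completes the gate.

\section{Duration of the gate}\label{sec:time}

\subsection{Time-optimal qutrit pulse}
At equal couplings $\Omega$, two consecutive swaps of angle $2\pi/3$ take $4\pi/3\Omega$. The pulse of Eq.~\eqref{eq:pulse} is shorter by a factor $\sqrt2$ and needs no single-qutrit rotation.

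Since it uses two tones at once, we also compare at equal drive power, $\sum_e|u_e(t)|^2\le u^2$. We take the harmonic values $m_{00}=1$, $m_{01}=m_{10}=\sqrt2$ and $m_{11}=2$. Equation~\eqref{eq:pulse} then gives $|u_{10}|^2=2u^2/3$, $|u_{11}|^2=u^2/3$ and
\begin{equation}\label{eq:Topt}
T=\sqrt{\frac23}\,\frac\pi u .
\end{equation}
Appendix~\ref{ap:opt} proves that no flux-only qutrit CZ gate is faster, for any time dependence of the four tones.

Under the same constraint, the two swaps of Ref.~\cite{SL} take $\pi/u$, excluding their three local layers. The single pulse is 18\% shorter, although its peak amplitude is $1.39u$. If local gates are fast, Eq.~\eqref{eq:echo} can instead be run on the strongest transition, $\ket{12}\leftrightarrow\ket{21}$. This takes $2\pi/3u$, a reduction of one third.

\subsection{Speed limit with fast local control}\label{sec:qsl}
We finally drop frequency selectivity and consider the capacitive coupling of Ref.~\cite{BGA},
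\begin{equation}\label{eq:xx}
H=g\,x\otimes x,\qquad x=a+a^\dagger,
\end{equation}
where $a$ is the annihilation operator truncated to $d$ levels. The speed limit $T_d$ is the infimum of the interaction time needed for CZ when local gates are instantaneous. Using optimal control with bounded local drives, Ref.~\cite{BGA} found times close to the qubit value $\pi/4g$ for $d=3$ and $d=4$. This led to the conjecture that $T_d$ is independent of $d$.

Appendix~\ref{ap:qsl} proves that, for all $d\ge2$,
\begin{equation}\label{eq:qsl}
\frac{\ln d}{8g(d-1)}\le T_d\le\frac{2\pi\lceil\log_2d\rceil}{gd}.
\end{equation}
Thus $T_d=\Theta(\log d/gd)$, and the conjecture is false. The upper bound splits the phase $2\pi jk/d$ into one bounded product term for each binary digit of $j$. The coupling generates each term at a rate proportional to $gd$. The same scaling holds for the exchange coupling $g(a^\dagger\otimes a+a\otimes a^\dagger)$, which describes a parametric tone when the anharmonicity is not resolved.

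The conjecture already fails in the smallest dimensions, where
\begin{equation}\label{eq:small}
T_3\le\frac{2\pi}{9g},\qquad T_4\le\frac\pi{(3+\sqrt3)g}.
\end{equation}
These times are 11\% and 15\% below $\pi/4g$. They do not conflict with the numerical results of Ref.~\cite{BGA}, in which local rotations take time.

\section{Conclusion}
We have determined the number of partial swaps needed for a CZ gate in every dimension. Simultaneous tones reduce the gate to two pulses, and they remove all microwave rotations when $d$ is odd. We have also found the fastest flux-only qutrit gate and the scaling of the speed limit with $d$.

In relation to Ref.~\cite{SL}, our results show that two swaps are optimal for sequential qutrit circuits, and that simultaneous tones do better. Equation~\eqref{eq:echo} also allows the 315~ns swap simulated there to be used twice. This gives 630~ns of entangling time in place of 750~ns. For large $d$, Eq.~\eqref{eq:count} is a quarter of the direct gate count. It is about half the pulse count of Ref.~\cite{Burshtein}, which uses a different native interaction.

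We have not simulated a circuit and make no claim about fidelity. Off-resonant transitions, decoherence and the cost of local gates remain to be assessed for a given device. Two theoretical questions also remain open. One is whether the spare level can be avoided for $d=6,10,\dots$. The other is the exact value of $T_3$, for which Ref.~\cite{BGA} reports the lower bound $\pi/6g$.

\appendix

\section{Lower bounds for swap circuits}\label{ap:lower}
Write the circuit as $G=L_nS_n\cdots L_1S_1L_0$, with swaps $S_i$ and local gates $L_i$, and set $L=L_n\cdots L_0$. Deleting the swaps one at a time gives
\begin{equation}\label{eq:tel}
G-L=\sum_{i=1}^n(L_nS_n\cdots S_{i+1}L_i)(S_i-I)(L_{i-1}\cdots L_0).
\end{equation}
Hence $\operatorname{rank}(G-L)\le2n$. If there are no extra levels, then $G=\CZ$ and Eq.~\eqref{eq:rank} gives $n\ge n_{\min}$.

Now allow extra levels, and compress $G-L$ to the computational space. The compression of $L$ is a product $A_0\otimes B_0$ of contractions, and $\CZ-A_0\otimes B_0$ has rank at most $2n$. Write the polar decompositions $A_0=A|A_0|$ and $B_0=B|B_0|$, with $A$ and $B$ unitary. If $(A_0\otimes B_0)v=\CZ\,v$, then the positive contraction $|A_0|\otimes|B_0|$ preserves the norm of $v$, so it fixes $v$. It follows that $(A\otimes B)v=\CZ\,v$. Thus $\operatorname{rank}(\CZ-A\otimes B)\le2n$, and Eq.~\eqref{eq:rank} applies again.

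For Eq.~\eqref{eq:area} we use the trace norm. The sum $\sum_k|1-e^{i\gamma}\omega^k|$ has period $2\pi/d$ in $\gamma$ and is concave on $[0,2\pi/d]$. Its minimum is therefore its value at $\gamma=0$, which is $2\cot(\pi/2d)$. Equations~\eqref{eq:comm} and \eqref{eq:comm2} give
\begin{equation}
2d\cot(\pi/2d)\le\|I-WUW^\dagger U^\dagger\|_1\le2\|\CZ-L\|_1 .
\end{equation}
Equation~\eqref{eq:tel} bounds $\|\CZ-L\|_1$ by $\sum_i4|\sin(\theta_i/2)|$, which proves the claim.

For the time bound, note that the matrix $(\omega^{-jk})$ has operator norm $\sqrt d$. For arbitrary operators $A$ and $B$ this gives
\begin{equation}\label{eq:trace}
\begin{aligned}
|\Tr[\CZ^\dagger(A\otimes B)]|&=\Big|\sum_{j,k}\omega^{-jk}A_{jj}B_{kk}\Big|\\
&\le d^{3/2}\|A\|\,\|B\| .
\end{aligned}
\end{equation}
Each basis state takes part in at most two transitions, so $\|H\|\le2\Omega_{\max}$. Let $L$ be the product of the local gates in a protocol for CZ. Then $L^\dagger\CZ$ is generated by unitary conjugates of $H(t)$, and it turns every unit vector through an angle of at most $2\Omega_{\max}T$. If this angle is below $\pi$, then $\operatorname{Re}\Tr(L^\dagger\CZ)\ge d^2\cos(2\Omega_{\max}T)$. Equation~\eqref{eq:trace} now gives $2\Omega_{\max}T\ge\arccos(d^{-1/2})$.

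\section{Pairing the sign flips}\label{ap:pair}
Label the state $\ket j\ket{v_{jk}}$ by the cell in row $j$ and column $k$. There are $r=d(d-1)/2$ cells. Two cells can share a swap if they differ in both row and column. We first make the number of cells even.

If $d\equiv0$ or $1\pmod4$, then $r$ is already even.

If $d\equiv3\pmod4$, multiply $R$ by the local gate $\operatorname{diag}(-1,1,\dots,1)\otimes I$. In row $0$ the flipped states become $\ket0(\ket k+\ket{d-k})/\sqrt2$, in column $k$, together with $\ket0\ket0$, in a new column $0$. There are now $r+1$ cells.

If $d\equiv2\pmod4$, remove one cell $(j,k)$. Flip its sign with one swap, together with that of $\ket{j'}\ket d$, where $j'\ne j$. The second state lies outside the computational space, so its sign has no effect. There remain $r-1$ cells.

In each case, a pairing of the $\nu\ge r-1$ remaining cells gives $\lceil r/2\rceil$ swaps in total. A column has at most $d$ cells and a row has at most $(d+1)/2$. Each cell can therefore be paired with at least $\nu-(3d-1)/2$ others. For $d\ge7$ we have $\nu\ge r-1\ge3d-1$, so this number is at least $\nu/2$. Dirac's theorem~\cite{Dirac} states that a simple graph with $\nu\ge3$ vertices and minimum degree at least $\nu/2$ has a Hamiltonian cycle. Alternate edges of that cycle give the pairing.

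The smaller dimensions are explicit, with rows taken modulo $d$.
\begin{itemize}
\item For $d=2$, the only cell uses the spare level.
\item For $d=4$, pair $(1,1)$ with $(3,2)$, $(3,1)$ with $(1,2)$, and $(0,1)$ with $(2,1)$. The last two cells share a column, but $\braket{v_{01}}{v_{21}}=0$, so they can still share a swap.
\item For $d=5$, pair $(j,1)$ with $(j+1,2)$ for every $j$.
\item For $d=6$, pair $(j,1)$ with $(j+1,2)$ for $j=1,\dots,5$. Also pair $(0,1)$ with $(1,3)$ and $(1,2)$ with $(3,3)$. The cell $(5,3)$ uses the spare level.
\end{itemize}

\section{Phases of the excitation sectors}\label{ap:sector}
Conjugation by a diagonal local gate changes only the phases of the tones, so all such gates can be moved to the end of a protocol. The flux pulses must then produce a diagonal unitary with phases
\begin{equation}\label{eq:phi}
\varphi_{jk}=2\pi jk/d+\alpha_j+\beta_k
\end{equation}
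for some $\alpha_j$ and $\beta_k$. Here and below phases are taken modulo $2\pi$. The determinant constraint reads $\Phi_N\equiv\sum_{j+k=N}\varphi_{jk}=0$ for all $N$.

For $0\le N\le d-1$, the sectors $N$ and $N+d$ together contain each value of $j$ once and each value of $k$ once, with $k\equiv N-j\pmod d$. The sector $2d-1$ is empty. Therefore
\begin{equation}\label{eq:sum}
\Phi_N+\Phi_{N+d}=C+\pi N(d-1),
\end{equation}
where $C$ does not depend on $N$. For even $d$ the right side changes by $\pi$ between $N=0$ and $N=1$, so the constraint cannot be met.

For odd $d$, set $\beta_k=0$ and choose $\alpha_0,\dots,\alpha_{d-1}$ in turn so that $\Phi_0=\dots=\Phi_{d-1}=0$. The case $N=d-1$ of Eq.~\eqref{eq:sum} gives $C=0$. The other cases then show that all remaining $\Phi_N$ vanish.

Each sector is a chain ordered by $j$. Apply $P_e(-\sum_{i\le j}\varphi_{i,N-i})$ on the link from $j$ to $j+1$, where the sum runs over states of the sector. Every state acquires its required phase, the last one because $\Phi_N=0$. Links with even $j$ are mutually disjoint and form one pulse, and links with odd $j$ form a second. Since $\Lambda\le\pi^2$, Eq.~\eqref{eq:det} allows each pulse to have duration $\pi/\Omega_{\max}$.

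\section{Optimality of the qutrit pulse}\label{ap:opt}
We use the isoholonomic inequality for a pure state~\cite{Montgomery,HS}, and include a short proof. Let $G(t)$ be the evolution under Eq.~\eqref{eq:H}. Let $v$ be a basis state with $G(T)v=e^{i\varphi}v$, where $0\le\varphi<2\pi$. Then
\begin{equation}\label{eq:iso}
T\int_0^T\|H(t)v\|^2dt\ge\Lambda(\varphi).
\end{equation}
To see this, set $\psi(t)=G(t)^\dagger v$. Then $\|\dot\psi\|=\|Hv\|$, and $\langle\psi|\dot\psi\rangle=i\langle v|H|v\rangle=0$. Since $\psi(T)=e^{-i\varphi}\psi(0)$, we can expand $\psi=\sum_lc_le^{i\lambda_lt}$ with $\lambda_l=(2\pi l-\varphi)/T$. Parseval's identity gives $\sum_l\|c_l\|^2=1$ and $\sum_l\lambda_l\|c_l\|^2=0$. Because $(\lambda_l-\lambda_0)(\lambda_l-\lambda_1)\ge0$ for every integer $l$, we find $\sum_l\lambda_l^2\|c_l\|^2\ge-\lambda_0\lambda_1=\Lambda(\varphi)/T^2$. This is Eq.~\eqref{eq:iso}.

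For qutrits, Eq.~\eqref{eq:phi} implies
\begin{equation}
\begin{aligned}
\varphi_{11}+\varphi_{00}-\varphi_{10}-\varphi_{01}&=2\pi/3,\\
\varphi_{21}+\varphi_{10}-\varphi_{20}-\varphi_{11}&=2\pi/3 .
\end{aligned}
\end{equation}
Put $\eta=\varphi_{10}$ and $\chi=\varphi_{20}$. The conditions $\Phi_0=\Phi_1=\Phi_2=0$ then give $\varphi_{11}=2\pi/3$, $\varphi_{02}=-\chi-2\pi/3$ and $\varphi_{21}=\chi-\eta+4\pi/3$.

The states $\ket{10}$, $\ket{20}$, $\ket{02}$ and $\ket{21}$ each belong to exactly one transition, and these four transitions are distinct. Apply Eq.~\eqref{eq:iso} to each state, divide by $m_e^2$ and add. The power constraint gives
\begin{equation}
\begin{aligned}
u^2T^2\ge{}&\Lambda(\eta)+\tfrac12\Lambda(\chi)+\tfrac12\Lambda(\chi+2\pi/3)\\
&+\tfrac14\Lambda(\chi-\eta+4\pi/3).
\end{aligned}
\end{equation}
The lines on which one of the four arguments is a multiple of $2\pi$ cut the $(\eta,\chi)$ plane into bounded convex polygons. The right side is concave on each polygon, so its minimum is at a vertex. In units of $2\pi/3$ and modulo $3$, the vertices are $(0,0)$, $(0,2)$, $(0,1)$, $(2,0)$ and $(1,2)$. The values there are $\frac34$, $\frac34$, $1$, $\frac32$ and $\frac32$ times $8\pi^2/9$. Hence $u^2T^2\ge2\pi^2/3$, which matches Eq.~\eqref{eq:Topt}.

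\section{Bounds on the speed limit}\label{ap:qsl}
For the upper bound we use the majorization method of Hamiltonian simulation~\cite{Bennett,CLV}. Let $\xi$ be the vector of eigenvalues of $x$, and let $\Xi_k$ be the sum of its $k$ largest entries. Suppose that $f$ has zero sum and that its $k$ largest entries sum to at most $\Xi_k$ for every $k$. We then write $f\prec\xi$, and $f$ is a convex combination of permutations of $\xi$~\cite{Bhatia}.

Local gates can diagonalize $x$ and permute its eigenvalues, and the resulting interactions all commute. If $f\prec\xi$ and $h\prec\xi$, we share the time among these interactions according to the products of the convex weights. This gives $\exp(-ig\tau f\otimes h)$ exactly in time $\tau$, where vectors are read as diagonal matrices. The spectrum of $x$ is symmetric about zero, so the opposite sign of the exponent is available too.

We claim that every $f\in[-1,1]^d$, with mean $\bar f$, satisfies
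\begin{equation}\label{eq:maj}
\tfrac12\sqrt d\,(f-\bar f)\prec\xi .
\end{equation}
Any $k$ entries of $f-\bar f$ sum to at most $2k(d-k)/d$. Since $\Xi_k=\Xi_{d-k}$, it suffices to consider $k\le d/2$. The orthonormal states $(\ket{d-2i}+\ket{d-2i+1})/\sqrt2$, with $i=1,\dots,k$, have $\langle x\rangle=\sqrt{d-2i+1}$. Put $z=1-2k/d$. Ky Fan's maximum principle~\cite{Bhatia} and concavity of the square root give
\begin{equation}
\begin{aligned}
\Xi_k&\ge\sum_{i=1}^k\sqrt{d-2i+1}\ge\frac12\int_{d-2k}^d\sqrt s\,ds\\
&=\frac{d^{3/2}}3(1-z^{3/2})\ge\frac{d^{3/2}}4(1-z^2)=\frac{k(d-k)}{\sqrt d}.
\end{aligned}
\end{equation}
The last inequality is $s^{3/4}\le1+\frac34(s-1)$ at $s=z^2$. This proves Eq.~\eqref{eq:maj}.

Now write $j=\sum_b2^bj_b$ with $\lceil\log_2d\rceil$ binary digits, and let $\{\cdot\}$ denote the fractional part. Then
\begin{equation}
\omega^{jk}=\prod_b\exp\big(2\pi i\,j_b\{2^bk/d\}\big).
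\end{equation}
Define $f_j=2j_b-1$ and $h_k=2\{2^bk/d\}-1$, which lie in $[-1,1]$. Up to local phases, factor $b$ equals $\exp[i\frac\pi2(f-\bar f)\otimes(h-\bar h)]$. By Eq.~\eqref{eq:maj} it takes time $(\pi/2)/(gd/4)=2\pi/gd$. Summing over the digits gives the upper bound in Eq.~\eqref{eq:qsl}.

For small $d$ we simulate $J\otimes J$ directly. If $cJ\prec\xi$, then CZ takes time $2\pi/(dgc^2)$. For $d=3$ we have $\xi=(\sqrt3,0,-\sqrt3)$ and $c^2=3$. For $d=4$ the positive eigenvalues are $\xi_{1,2}=(3\pm\sqrt6)^{1/2}$. Since $\xi_1\ge3\xi_2$, we may take $c=(\xi_1+\xi_2)/2$, so that $c^2=(3+\sqrt3)/2$. This proves Eq.~\eqref{eq:small}.

For the lower bound we use the projective tensor norm, in the spirit of the strength measures of Ref.~\cite{Nielsen}:
\begin{equation}
\|G\|_\otimes=\inf\Big\{\sum_i\|A_i\|\|B_i\|:G=\sum_iA_i\otimes B_i\Big\}.
\end{equation}
It is submultiplicative and equals one on local gates. Since $\|x\|\le2\sqrt{d-1}$, we have $\|H\|_\otimes\le4g(d-1)$. A protocol $G$ with interaction time $T$ therefore has $\|G\|_\otimes\le e^{4g(d-1)T}$. Equation~\eqref{eq:trace} gives
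\begin{equation}
|\Tr(\CZ^\dagger G)|\le d^{3/2}e^{4g(d-1)T}.
\end{equation}
The left side equals $d^2$ for $G=\CZ$, which proves the lower bound in Eq.~\eqref{eq:qsl}. The bound also holds for limits of protocols, by continuity.

The exchange coupling has $\|H\|_\otimes\le2g(d-1)$, so it obeys the same lower bound. It equals $\frac g2(x\otimes x+y\otimes y)$, where $y=i(a^\dagger-a)$. The eigenvectors of $x$ are real and $y$ is imaginary and antisymmetric, so $y$ has zero diagonal in the eigenbasis of $x$. Averaging Q1 over the $d$ powers of the clock operator in that basis therefore removes $y\otimes y$ and leaves $\frac g2x\otimes x$. In the limit of rapid refocusing, the upper bounds hold with twice the time.

\end{document}
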